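\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\LSC}{LSC}

\title[Comparison for Barron-Jensen solutions]{A short proof of the comparison principle for Hamilton-Jacobi equations with Lipschitz dependence on the unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the comparison principle of Ishii, Wang, Wang and Yan for extended real-valued Barron-Jensen sub- and supersolutions of $u_t+H(x,D_xu,u)=0$ on a closed manifold. The Hamiltonian is continuous, convex and coercive in the gradient, and Lipschitz continuous in the unknown. A soft minimum of explicit smooth functions turns the subsolution into a classical one, which then serves as a test function for the supersolution. The same device gives existence for lower semicontinuous initial data.
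\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Hamilton-Jacobi equation
\begin{equation}\label{eq}
u_t+H(x,D_xu,u)=0\quad\text{in } M\times(0,T).
\end{equation}
Here $0<T\le\infty$, and $M$ is a closed, connected, smooth Riemannian manifold with distance $d$. The function $H:T^*M\times\R\to\R$ is subject to four conditions.
\begin{enumerate}
\item[(H1)] $H$ is continuous.
\item[(H2)] For each $R>0$, $|p|$ is bounded on the set where $|u|\le R$ and $H(x,p,u)\le R$.
\item[(H3)] $H(x,p,u)$ is convex in $p$.
\item[(H4)] There is $\Lambda>0$ such that $|H(x,p,u)-H(x,p,u')|\le\Lambda|u-u'|$ for all $(x,p)\in T^*M$ and $u,u'\in\R$.
\end{enumerate}

Lower semicontinuous solutions of convex Hamilton-Jacobi equations were introduced by Barron and Jensen \cite{BJ}; see also \cite{B,F,I01}. The uniqueness theorems of \cite{BJ,F,M} require Lipschitz-type dependence of $H$ on $x$. Dal Maso and Frankowska \cite{DF} use viability theory to treat continuous superlinear Lagrangians independent of $u$, under extra conditions on the solution. Under (H1)--(H4) alone, comparison and existence were proved by Ishii, Wang, Wang and Yan \cite[Theorems 2.1 and 3.1]{IWWY}, and we know of no other proof in this generality. Our aim is a simpler proof of both theorems, with the same hypotheses and conclusions.

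The comparison proof in \cite{IWWY} has five stages. A one-sided estimate in time is proved for discontinuous subsolutions \cite[Lemma 2.4]{IWWY}. The subsolution is then inf-convolved in time and shifted away from $t=0$. The result is shown to be Lipschitz continuous. A theorem of Barron and Jensen converts it into a Crandall-Lions subsolution. Finally, variables are doubled \cite[Lemma 2.3]{IWWY}. Existence rests in addition on the construction of Lipschitz solutions in \cite[Appendix A]{IWWY}.

We replace these stages by one penalization and one application of Jensen's inequality. The penalization contains a barrier $\ep/s$ at the initial time, whose derivative has the favorable sign for a Barron-Jensen subsolution. It therefore yields an approximate subsolution all the way down to $t=0$, and the time estimate and the shift become unnecessary. Moreover, this approximate subsolution is the minimum of a compact family of smooth functions, so a soft minimum makes it $C^1$. This removes the last three stages. No result from the theory of viscosity solutions, nonsmooth analysis or optimal control is used. The individual devices are known, and we credit them where they appear.

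We now fix the terminology. We write $\LSC(X)$ for the set of lower semicontinuous functions $X\to\R\cup\{\infty\}$, and set
\[
F[\psi]=\psi_t+H(x,D_x\psi,\psi),\qquad \lambda=\Lambda+1.
\]
Let $u\in\LSC(M\times[0,T))$. A function $\chi$, of class $C^1$ near $z\in M\times(0,T)$, \emph{touches $u$ from below} at $z$ if $\chi(z)=u(z)$ and $\chi\le u$ near $z$. We call $u$ a \emph{BJ subsolution} of \eqref{eq} if $F[\chi](z)\le0$ for all such $\chi$ and $z$, a \emph{BJ supersolution} if $F[\chi](z)\ge0$ for all such $\chi$ and $z$, and a \emph{BJ solution} if it is both.

Using only global test functions with $\chi\le u$ everywhere, as in \cite{IWWY}, gives the same notions. Indeed, $u$ is bounded below on $M\times[0,S]$ for each $S<T$, so it has a smooth minorant $\ell(t)$. We may replace $\chi$ by $\alpha\chi+(1-\alpha)\ell$, where $\alpha$ is a cutoff function with small support, equal to $1$ near $z$.

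Section 2 contains the comparison principle, and Section 3 the existence theorem.

\section{Comparison principle}

The main result is the following statement, which is \cite[Theorem 2.1]{IWWY}.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Let $v\in\LSC(M\times[0,T))$ be a BJ subsolution and $w\in\LSC(M\times[0,T))$ a BJ supersolution of \eqref{eq}. If
\begin{equation}\label{init}
\liminf_{t\to0+}v(x,t)\le w(x,0)\quad\text{for all }x\in M,
\end{equation}
then $v\le w$ on $M\times[0,T)$.
\end{theorem}

We prepare the proof with two lemmas, in which (H1)--(H4) are in force. Throughout, $Q=M\times[0,\tau]$ with $0<\tau<T$. By (H4), every nonnegative $C^1$ function $b=b(t)$ satisfies
\begin{equation}\label{shift}
F[\psi-b]\le F[\psi]-(b'-\Lambda b).
\end{equation}
The first lemma is the familiar comparison with a classical subsolution.

\begin{lemma}\label{classical}
Let $w\in\LSC(M\times[0,T))$ be a BJ supersolution of \eqref{eq}. If $\psi\in C^1(Q)$ satisfies $F[\psi]\le0$ on $Q$ and $\psi(\cdot,0)\le w(\cdot,0)$, then $\psi\le w$ on $M\times[0,\tau)$.
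\end{lemma}

\begin{proof}
Let $b(t)=e^{\Lambda t}/(\tau-t)$, so that $b'>\Lambda b$. Suppose that the upper semicontinuous function $(\psi-w)/b$ has a positive supremum $\mu$ on $M\times[0,\tau)$. This function is nonpositive at $t=0$. It is also at most a constant times $\tau-t$, because $\psi-w$ is bounded above on $Q$. Hence $\mu$ is attained at some $z\in M\times(0,\tau)$, and $\psi-\mu b$ touches $w$ from below at $z$. By \eqref{shift},
\[
0\le F[\psi-\mu b](z)<F[\psi](z)\le0,
\]
which is absurd.
\end{proof}

The second lemma is the only place where convexity is used. Dupuis and Wang \cite{DW} applied the same exponential weights to finite minima of smooth subsolutions. Regularized maxima play a similar role in Richberg's technique; see \cite{HLP}.

\begin{lemma}\label{soft}
Let $\cA$ be a nonempty compact subset of $C^1(Q)$, and let $f$ be either its pointwise minimum or its pointwise maximum. Let $\eta\in\R$, and suppose that
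\begin{equation}\label{active}
F[\psi](z)<\eta\quad\text{whenever }\psi\in\cA,\ z\in Q\text{ and }\psi(z)=f(z).
\end{equation}
Then $f$ is a uniform limit of functions $f_j\in C^1(Q)$ with $F[f_j]<\eta$ on $Q$.
\end{lemma}

\begin{proof}
The function $f$ is continuous, since $\cA$ is compact. For $C>0$, consider the set of $(\psi,z)\in\cA\times Q$ such that
\begin{equation}\label{margin}
F[\psi](z)<\eta-\frac1C+C|\psi(z)-f(z)|.
\end{equation}
These sets are open and increase with $C$. By \eqref{active} they cover the compact space $\cA\times Q$. We can thus fix $C$ so that \eqref{margin} holds on all of $\cA\times Q$.

Let $\psi_1,\psi_2,\dots$ be dense in $\cA$, with repetitions allowed. Put $\sigma=-1$ in the case of the minimum and $\sigma=1$ in the case of the maximum. For $j\ge1$, define
\[
f_j=\frac{\sigma}{j}\log\sum_{i=1}^je^{\sigma j\psi_i},
\qquad \theta_i=e^{\sigma j(\psi_i-f_j)}\quad(1\le i\le j).
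\]
The minimum (respectively, maximum) of $\psi_1,\dots,\psi_j$ differs from $f_j$ by at most $(\log j)/j$, and it converges uniformly to $f$ by Dini's theorem. So $f_j\to f$ uniformly. The weights $\theta_i$ are positive with sum $1$, and $df_j=\sum_i\theta_i\,d\psi_i$. By concavity of the logarithm,
\[
\sum_i\theta_i|\psi_i-f_j|=\frac1j\sum_i\theta_i\log\frac1{\theta_i}\le\frac{\log j}{j}.
\]
Using (H3) and (H4), and then \eqref{margin}, we get
\begin{align*}
F[f_j]&\le\sum_i\theta_i\bigl(F[\psi_i]+\Lambda|\psi_i-f_j|\bigr)\\
&\le\eta-\frac1C+C|f_j-f|+(C+\Lambda)\frac{\log j}{j}.
\end{align*}
This is less than $\eta$ on $Q$ for all large $j$.
\end{proof}

To penalize distances on $M$, fix a smooth function $\rho$ on $M\times M$ that equals $d^2$ near the diagonal and is positive off the diagonal. For nearby points $x,y$, let $\gamma:[0,1]\to M$ be the minimizing geodesic from $y$ to $x$, and let $P_{yx}:T_y^*M\to T_x^*M$ be parallel transport along $\gamma$. The gradients of $d^2$ in $x$ and in $y$ are $2\dot\gamma(1)$ and $-2\dot\gamma(0)$, so
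\begin{equation}\label{transport}
D_x\rho(x,y)=P_{yx}\bigl(-D_y\rho(x,y)\bigr).
\end{equation}
Since $P_{yx}$ is continuous in $(x,y)$ and $P_{yy}$ is the identity, (H1) and compactness give, for each $R>0$,
\begin{equation}\label{uc}
\lim_{\delta\to0+}\ \sup_{\rho(x,y)\le\delta,\ |p|\le R,\ |r|\le R}
\bigl|H(x,P_{yx}p,r)-H(y,p,r)\bigr|=0.
\end{equation}

Inf-convolution of BJ subsolutions goes back to \cite{BJ,B}. The exponential weight and the cap $g$ below are adapted from \cite{IWWY}, and fixing the time penalty before the space penalty is customary for coercive Hamiltonians. The term $\ep/s$ is the classical barrier for a \emph{terminal} time (cf.\ \cite{CEL}). It works at the initial time here because a BJ subsolution is a supersolution of the time-reversed equation.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $z_0=(x_0,t_0)\in M\times[0,T)$, a real number $c<v(z_0)$, and $\eta>0$. It suffices to prove that
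\begin{equation}\label{goal}
c-\eta e^{\lambda t_0}\le w(z_0).
\end{equation}

Choose $t_0<\tau<S<T$ and let $Q=M\times[0,\tau]$. Take $A>0$ so large that $v\ge-A$ on $M\times[0,S]$ and that $g(t)=Ae^{-\lambda t}$ exceeds both $c$ and $\max_xH(x,0,0)$ on $[0,\tau]$. By (H4), $F[g]\le H(x,0,0)-g<0$ on $Q$.

For $z=(x,t)\in Q$ and $\zeta=(y,s)\in M\times(0,S]$, set
\begin{align*}
K(z,\zeta)&=e^{-\Lambda s}\Bigl(k(t-s)^2+m\rho(x,y)+\frac{\ep}{s}\Bigr),\\
f(z)&=\min\Bigl\{g(t),\ \inf_{\zeta\in M\times(0,S]}\bigl(v(\zeta)+K(z,\zeta)\bigr)\Bigr\}.
\end{align*}
The positive constants $k$, $m\ge k$ and $\ep$ will be chosen in this order. Differentiation gives
\begin{equation}\label{kernel}
K_t+K_s+\Lambda K=-\ep s^{-2}e^{-\Lambda s}<0,\qquad |K_t|\le2kS.
\end{equation}

For any values of these constants, $f$ is the minimum of a compact family. To see this, pick $s_0\in(0,S)$, depending on $\ep$, such that $K>2A$ when $s<s_0$. If $s<s_0$ or $v(\zeta)>A$, then $v(\zeta)+K(\cdot,\zeta)>A\ge g$. Hence $f$ is the pointwise minimum of
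\[
\cA=\{g\}\cup\bigl\{r+K(\cdot,\zeta)\ :\ \zeta\in M\times[s_0,S],\ v(\zeta)\le r\le A\bigr\}.
\]
The pairs $(\zeta,r)$ occurring here form a compact set, because $v$ is lower semicontinuous. So $\cA$ is compact in $C^1(Q)$, and $f$ is continuous.

\smallskip
\emph{Choice of $k$.} We have $v>c$ near $z_0$ and $v\ge-A$ on $M\times[0,S]$. We can therefore fix $k$ so large that $ke^{-\Lambda S}(S-\tau)^2>2A$ and
\[
v(y,s)+ke^{-\Lambda S}\bigl((t_0-s)^2+\rho(x_0,y)\bigr)\ge c\quad\text{on }M\times[0,S].
\]
Then $f(z_0)\ge c$ for all $m\ge k$ and $\ep>0$.

\smallskip
\emph{Choice of $m$.} We show that, for large $m$, condition \eqref{active} holds for every $\ep>0$. It holds for $\psi=g$. Let $\psi=r+K(\cdot,\zeta)\in\cA$ satisfy $\psi(z)=f(z)$. From the definition of $f$, we see that $r=v(\zeta)$ and that $\zeta$ minimizes $v+K(z,\cdot)$ over $M\times(0,S]$. Also $-A\le r\le\psi(z)\le A$, so $K(z,\zeta)\le2A$. This forces
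\begin{equation}\label{close}
s<S\quad\text{and}\quad\rho(x,y)\le2Ae^{\Lambda S}/m.
\end{equation}
Thus $f(z)-K(z,\cdot)$ touches $v$ from below at $\zeta$, and
\[
-K_s+H(y,-D_yK,r)\le0,
\]
where $K$ and its derivatives are evaluated at $(z,\zeta)$. Since $\psi(z)=r+K$, (H4) and \eqref{kernel} yield
\begin{equation}\label{key}
H(y,-D_yK,\psi(z))\le K_s+\Lambda K\le-K_t\le2kS.
\end{equation}
By (H2), $|D_yK|$ and $|\psi(z)|$ are at most a constant $R$ that depends only on $H$, $A$, $k$ and $S$. By \eqref{transport}, \eqref{uc} and \eqref{close}, we can now fix $m\ge k$, independently of $\ep$, $\psi$ and $z$, so that
\[
H(x,D_xK,\psi(z))<H(y,-D_yK,\psi(z))+\eta.
\]
Together with \eqref{key}, this gives $F[\psi](z)=K_t+H(x,D_xK,\psi(z))<\eta$.

\smallskip
\emph{Choice of $\ep$.} The sets
\[
U_\ep=\{x\in M: f(x,0)<w(x,0)+\eta\}
\]
are open, and they grow as $\ep$ decreases. They contain every $x$ with $w(x,0)=\infty$. For any other $x$, \eqref{init} provides $s\in(0,S]$ with $v(x,s)+ks^2<w(x,0)+\eta$. Since
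\[
f(x,0)\le v(x,s)+ks^2+\ep/s,
\]
we have $x\in U_\ep$ for small $\ep$. By compactness, we can fix $\ep$ with $U_\ep=M$.

\smallskip
\emph{Conclusion.} Lemma \ref{soft} gives $f_j\in C^1(Q)$ with $F[f_j]<\eta$ and $f_j\to f$ uniformly. The positive lower semicontinuous function $w(\cdot,0)+\eta-f(\cdot,0)$ is bounded away from zero, so $f_j(\cdot,0)-\eta\le w(\cdot,0)$ for large $j$. By \eqref{shift},
\[
F[f_j-\eta e^{\lambda t}]<\eta-\eta e^{\lambda t}\le0.
\]
Lemma \ref{classical} now gives $f_j(z_0)-\eta e^{\lambda t_0}\le w(z_0)$. Letting $j\to\infty$ and recalling that $f(z_0)\ge c$, we obtain \eqref{goal}.
\end{proof}

\section{Existence of BJ solutions}

Given $\phi\in\LSC(M)$, we supplement \eqref{eq} with the initial condition
\begin{equation}\label{data}
u(x,0)=\liminf_{t\to0+}u(x,t)=\phi(x)\quad\text{for all }x\in M.
\end{equation}
For $Q=M\times[0,\tau]$, let $\cS_\tau$ be the set of $\psi\in C^1(Q)$ such that $F[\psi]<0$ on $Q$ and $\psi(\cdot,0)<\phi$ on $M$. The next theorem contains \cite[Theorem 3.1 and Corollary 3.2]{IWWY}.

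\begin{theorem}\label{existence}
Assume {\rm(H1)--(H4)} and let $\phi\in\LSC(M)$. Exactly one BJ solution $u\in\LSC(M\times[0,T))$ of \eqref{eq} satisfies \eqref{data}. For each $\tau\in(0,T)$, it is given on $M\times[0,\tau)$ by $u=\sup_{\psi\in\cS_\tau}\psi$.
\end{theorem}

The proof is Perron's method \cite{I87}, which Lemma \ref{soft} allows us to run within $C^1$. For value functions of control problems, envelope formulas of this type were obtained by convex duality in \cite{FV,V}.

\begin{proof}
Uniqueness on any time interval follows from Theorem \ref{main}. It is therefore enough to fix $\tau$, define $u=\sup_{\psi\in\cS_\tau}\psi$ on $Q$, and show that $u$ is a BJ solution in $M\times(0,\tau)$ satisfying \eqref{data}. The solutions for different $\tau$ then fit together.

We begin with \eqref{data}. If $h\in C^1(M)$ and $h<\phi$, then $h-C(e^{\lambda t}-1)\in\cS_\tau$ for large $C$, by \eqref{shift}. As $\phi$ is the supremum of such functions $h$, we have $u\in\LSC(Q)$ and $u(\cdot,0)=\phi$. In particular, $\liminf_{t\to0+}u(x,t)\ge\phi(x)$.

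For the reverse inequality, let $\phi(x)<\infty$. By (H1) and (H2), $H(\cdot,\cdot,0)\ge-C_0$ for some $C_0$. Every $\psi\in\cS_\tau$ thus satisfies $\psi_t<C_0+\Lambda|\psi|$. So $\psi(x,\cdot)$ stays below the solution $\beta$ of
\[
\beta'=C_0+\Lambda|\beta|,\qquad\beta(0)=\phi(x).
\]
Hence $u(x,t)\le\beta(t)$, and \eqref{data} follows.

Next we observe the following.
\begin{itemize}
\item[$(*)$] If $\chi\in C(Q)$ and $\chi<u$ on a compact set $B\subset Q$, then $\chi<\psi$ on $B$ for some $\psi\in\cS_\tau$.
\end{itemize}
Indeed, by compactness, the maximum of finitely many members of $\cS_\tau$ exceeds $\chi$ on $B$. Apply Lemma \ref{soft} to this maximum with $\eta=0$. For large $j$, the function $f_j$ retains the strict inequalities on the compact sets $B$ and $M\times\{0\}$.

Now let $\chi$ touch $u$ from below at $z_0=(x_0,t_0)\in M\times(0,\tau)$. We must show that $F[\chi](z_0)=0$. Put $\omega(x,t)=\rho(x,x_0)+(t-t_0)^2$. After a cutoff as in Section 1 and subtraction of $\omega$, we may assume that $\chi\in C^1(Q)$ and $\chi+\omega\le u$ on $Q$.

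By $(*)$, there are $\psi_j\in\cS_\tau$ with $\psi_j>\chi+\omega-1/j$ on $Q$. If $z_j$ minimizes $\psi_j-\chi$ over $Q$, then
\[
\omega(z_j)-1/j<(\psi_j-\chi)(z_j)\le(\psi_j-\chi)(z_0)\le0.
\]
Thus $z_j\to z_0$ and $|(\psi_j-\chi)(z_j)|<1/j$. For large $j$ the point $z_j$ is interior, so $d\chi=d\psi_j$ there, and
\[
F[\chi](z_j)\le F[\psi_j](z_j)+\Lambda/j<\Lambda/j.
\]
It follows that $F[\chi](z_0)\le0$.

Suppose that $F[\chi](z_0)<0$. For small $\delta>0$, the set $U=\{z\in Q:\omega(z)<2\delta\}$ does not meet $M\times\{0\}$, and $F[\chi+\delta]<0$ on $U$. On $Q\setminus U$ we have $\chi+\delta<u$, so $(*)$ gives $\psi\in\cS_\tau$ with $\chi+\delta<\psi$ there. Lemma \ref{soft} therefore applies, with $\eta=0$, to $f=\max\{\psi,\chi+\delta\}$. Since $f(\cdot,0)=\psi(\cdot,0)<\phi$, the approximants $f_j$ belong to $\cS_\tau$ for large $j$. Consequently
\[
u(z_0)\ge f(z_0)\ge\chi(z_0)+\delta,
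\]
which contradicts $u(z_0)=\chi(z_0)$. Hence $F[\chi](z_0)=0$.
\end{proof}

\end{document}
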